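\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,tikz}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\te}{\theta}
\newcommand{\sm}{\sigma}
\newcommand{\ph}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\Ga}{\Gamma}
\newcommand{\by}[1]{\stackrel{#1}{=}}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{claim}{Claim}

\title{A short proof of the three-page classification of singular knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kurlin and Vershinin showed that the isotopy classes of non-oriented singular knots in $\R^3$ form the center of a semigroup with 15 generators and 84 relations. A short proof of this theorem is given. Its main step is that one finitely generated subsemigroup is mapped into itself by a conjugation.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{The problem and the results}
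A singular knot placed in a book with three pages is described by a word in 15 letters. Kurlin and Vershinin \cite{KV} found finitely many relations that connect any two words of the same knot. They also proved that knots are exactly the central elements of the resulting semigroup $SK$. We reprove these statements for the same presentation, together with their versions for tangles and for non-rigid vertices. No earlier result on three-page embeddings is used. The only outside facts are the two classical statements on plane diagrams in Subsection~1.4.

\subsection{Review of earlier work}
Book presentations of knots go back to Brunn \cite{Br}. The three-page semigroup of ordinary links is due to Dynnikov \cite{Dy1,Dy2,Dy3}. It was extended to 3-valent graphs in \cite{Ku1}, to singular knots in \cite{KV}, and to all spatial graphs in \cite{Ku2}. Kearton and Kurlin \cite{KK} applied the theorem of \cite{KV} to surfaces in $\R^4$.

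The closest work is \cite{KV}, whose authors model their proof on \cite{Dy3}. From it we keep the plan of comparing words with tangle diagrams in the manner of Turaev \cite{Tu}, the map $\ph$ of Subsection~2.2, and the elementary identities (11), (19), (20). That a crossing is a commutator of two invertible letters was observed by Dynnikov. Producing infinitely many commutation relations from finitely many by a conjugation is familiar from Thompson's groups \cite{CFP}. Formula (16) is the naturality of a braiding (see \cite{FY}), and Lemma~5 is a rewriting of Reidemeister--Schreier type.

\subsection{Motivations}
Tangle diagrams need infinitely many relations, and the difficulty is to deduce all of them from a finite list. In \cite[Section~4]{KV} this takes 21 auxiliary families of identities, an induction on the depth of bracket expressions, and the verification of 13 families of tangle relations. We simplify the argument in three places.

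1) The bracket induction and the identities that serve it are replaced by one inclusion, $u^{-1}M_0u\subset M_0$, which is checked in two lines (Claim~3).

2) One computation, that of (16), gives all the moves in which a strand passes over or under a crossing, a singular point or an extremum.

3) The same inclusion shows, without any isotopy, that knots are central.

\subsection{Basic definitions}
We use the PL-category and draw diagrams with rounded corners. A \emph{singular knot} is a finite non-oriented 4-valent graph in $\R^3$. It may be disconnected or empty and may contain circles without vertices. Each vertex, or \emph{singular point}, has a \emph{template}, a small disc containing the four arcs at this vertex. Isotopies are ambient and carry the templates along. A \emph{singular tangle} is an object of the same kind in the layer $\R^2\times[0,1]$, with finitely many endpoints on the boundary. Its isotopies fix the boundary. We identify $\R^3$ with the interior of the layer and write $\cong$ for isotopy.

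A \emph{diagram} is a generically immersed compact plane curve, each double point of which is marked as one of the two crossings or as a singular point. Its \emph{events} are the double points and the critical points of the height. A diagram is \emph{sliced} if the critical points are non-degenerate, none of them is a double point, and all events have different heights.

\smallskip
{\bf Reidemeister theorem} \cite{Ka,JM}. \emph{Two diagrams represent isotopic singular knots or tangles if and only if they are connected by plane isotopies and the following local moves and their inverses: $R1$, removing a curl; $R2$, cancelling two opposite crossings; $R3$ and $R4$, passing a strand over or under a crossing and a singular point, respectively; $R5$, carrying a crossing of two adjacent arcs at a singular point to the other two arcs by a half-turn of the template.}

\smallskip
{\bf General position} (see \cite{Tu,FY}). \emph{Every diagram can be made sliced by a small plane isotopy. A plane isotopy between sliced diagrams can be chosen to consist of sliced diagrams except at finitely many moments, at each of which one of the following occurs: $G1$, two events exchange heights; $G2$, a maximum and an adjacent minimum are born or cancel; $G3$, an extremum passes through a double point along one branch.}

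\smallskip
The first statement is usually given for closed graphs; its proof is local and is the same for tangles. The second concerns only the immersed curve, so the marking of double points plays no role in it.

\subsection{The semigroup of singular knots}
Indices of letters and pages are taken in $\Z_3$, and all semigroups and subsemigroups contain $1$. The semigroup $SK$ of \cite{KV} has generators $a_i,b_i,c_i,d_i,x_i$ and the following relations, where $t_i=b_{i+1}d_{i-1}d_{i+1}b_{i-1}$:
\begin{align}
&a_i=a_{i+1}d_{i-1},\quad b_i=a_{i-1}c_{i+1},\quad c_i=b_{i-1}c_{i+1},\quad d_i=a_{i+1}c_{i-1};\tag{1}\\
&x_i=d_{i+1}x_{i-1}b_{i+1};\tag{2}\\
&d_0d_1d_2=1;\tag{3}\\
&b_id_i=d_ib_i=1;\tag{4}\\
&d_ix_id_i=a_i(d_ix_id_i)c_i,\quad b_ix_ib_i=a_i(b_ix_ib_i)c_i;\tag{5}\\
&x_i\text{ commutes with }d_{i+1}d_id_{i-1};\tag{6}\\
&d_ic_i\text{ commutes with }c_{i+1},\ x_{i+1},\ b_id_{i+1}d_i;\tag{7}\\
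&a_ib_i\text{ commutes with }a_{i+1},\ b_{i+1},\ c_{i+1},\ x_{i+1},\ b_id_{i+1}d_i;\tag{8}\\
&t_i\text{ commutes with }a_i,\ b_i,\ c_i,\ x_i,\ b_{i-1}d_id_{i-1};\tag{9}\\
&d_ix_ib_i\text{ commutes with }a_{i+1},\ b_{i+1},\ c_{i+1},\ x_{i+1},\ b_id_{i+1}d_i.\tag{10}
\end{align}
By (4) the factors in (3) may be permuted cyclically. Hence $i\mapsto i+1$ defines an automorphism of $SK$, and
\begin{equation}
b_i=d_{i+1}d_{i-1},\qquad d_i=b_{i-1}b_{i+1}.\tag{11}
\end{equation}

\subsection{Algebraic classification}
The words that describe three-page embeddings are called \emph{balanced}, and $K(w)$ is the singular knot of a balanced word $w$ (Subsection~2.1). The main result of \cite{KV} consists of three statements.

\begin{theo}
Every singular knot is isotopic to $K(w)$ for some balanced word $w$.
\end{theo}
\begin{theo}
For balanced words $w,w'$ we have $K(w)\cong K(w')$ if and only if $w=w'$ in $SK$.
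\end{theo}
\begin{theo}
The center of $SK$ consists exactly of the classes of balanced words.
\end{theo}

\subsection{Plan of the paper}
In Section~2 we pass from words to tangles and back, and prove Theorem~1. In Section~3 we show that the two passages are mutually inverse. This gives Theorems~2 and~3, and also Theorem~4 on tangles and Theorem~5 on non-rigid vertices. The necessary algebra is collected in Lemma~3. It is proved in Section~4 from (1)--(10) alone.

\section{Three-page embeddings}

\subsection{The tangle of a word}
Take three rays from the origin of $\R^2$ at equal angles. Their products with $[0,1]$ are the \emph{pages} $P_0,P_1,P_2$. The common edge of the pages is the \emph{axis}, which we direct downwards. Strands in a page are numbered from the axis outwards.

Let $w$ be a word and $n=(n_0,n_1,n_2)$ a triple of non-negative integers. Start $n_j$ descending strands at the first $n_j$ positive integer points on the top edge of $P_j$. Read $w$ from left to right, giving each letter the next point on the axis. At this point the letter \emph{closes} the innermost strand of some pages, which ends there, and then \emph{opens} a new innermost strand in some pages:
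$$\begin{array}{c|ccccc}
 & a_i & b_i & c_i & d_i & x_i\\ \hline
\text{closes in} & - & P_{i-1} & P_{i-1},P_{i+1} & P_{i+1} & P_{i-1},P_{i+1}\\
\text{opens in} & P_{i-1},P_{i+1} & P_{i+1} & - & P_{i-1} & P_{i-1},P_{i+1}
\end{array}$$
The letter $x_i$ makes a singular point with template in $P_{i-1}\cup P_{i+1}$. At the end, the $n'_j$ strands left in $P_j$ go to the first $n'_j$ positive integer points on its bottom edge. If no letter has to close a strand in an empty page, we write $w\colon n\to n'$ and obtain a singular tangle $\Ga_n(w)$. Concatenation of words corresponds to stacking of tangles.

The tangle $\Ga_n(w)$ is defined whenever all $n_j$ are at least the length of $w$. Increasing $n$ only adds outer strands that do not meet the axis. A word is \emph{balanced} if $w\colon 0\to0$, and then $K(w)=\Ga_0(w)$. The knots $K(w)$ are the three-page embeddings of \cite{KV}, and $w$ is the code assigned there to $K(w)$.

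\subsection{The word of a diagram}
Consider five symbols $g\in\{\xi,\eta,\tau,\sm,\bar\sm\}$. They stand for a minimum, a maximum, a singular point and the two crossings. The \emph{type} $(p,q)$ of $g$ counts its upper and lower ends. It is $(2,0)$ for $\xi$, $(0,2)$ for $\eta$, and $(2,2)$ otherwise. Each symbol has a copy in each page:
\begin{gather*}
\xi^{(i)}=d_{i-1}c_{i-1},\qquad \eta^{(i)}=a_{i-1}b_{i-1},\qquad \tau^{(i)}=d_{i-1}x_{i-1}b_{i-1},\\
\sm^{(i)}=t_i,\qquad \bar\sm^{(i)}=d_{i-1}b_{i+1}b_{i-1}d_{i+1}.
\end{gather*}
The letters $u=d_2$ and $v=b_1$ move a strand from $P_0$ to $P_1$ and to $P_2$, respectively. We write $u^{-1}=b_2$, $v^{-1}=d_1$ and put
$$\te(w)=uwu^{-1},\qquad g_k=\te^{k-1}(g^{(0)})\quad(k\ge1).$$
Thus $\sm_1=vuv^{-1}u^{-1}$. By (4), $\te$ is an automorphism of $SK$ and $\bar\sm_k=\sm_k^{-1}$.

We draw diagrams in $P_0$, viewed from the side of $P_1$, and identify them with tangles lying close to $P_0$. For a sliced diagram $D$, list the events from top to bottom. Write $g_k$ for an event $g$ that has $k-1$ strands between itself and the axis; in $\sm_k$ the strand arriving at position $k$ passes under. The resulting word is $\ph(D)$.

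Let $D\otimes D'$ be the diagram $D$ with $D'$ placed on its outer side, and let $I_k$ consist of $k$ parallel strands. In $SK$ we have
$$\ph(D\otimes I_k)=\ph(D),\qquad \ph(I_k\otimes D)=\te^k(\ph(D)).$$

\begin{center}
\begin{tikzpicture}[scale=.5]
\foreach \s in {0,5.5,11,16.5} {\draw[->] (\s,5)--(\s,0);}
\node at (0.3,-.8) {$d_2c_2$};
\node at (5.8,-.8) {$a_2b_2$};
\node at (11.3,-.8) {$d_2x_2b_2$};
\node at (16.8,-.8) {$b_1d_2d_1b_2$};
\begin{scope}[very thick]
\draw (1,5)--(-1,3)--(0,2)--(2,4)--(2,5);
\draw (6.5,0)--(4.5,2)--(5.5,3)--(7.5,1)--(7.5,0);
\draw (12,5)--(10,3.4)--(13,.7)--(13,0);
\draw (13,5)--(13,4.3)--(10,1.6)--(12,0);
\fill (11,2.5) circle (.18);
\draw (17.5,5)--(16.5,4);
\draw[dashed] (16.5,4)--(15,3)--(16.5,2);
\draw (16.5,2)--(18.5,.6)--(18.5,0);
\draw (18.5,5)--(18.5,4.4)--(16.5,3)--(15,2)--(16.5,1)--(17.5,0);
\end{scope}
\end{tikzpicture}

{\bf Fig.~1:} The words $\xi_1,\eta_1,\tau_1,\sm_1$. The page $P_0$ is on the right of the axis.\\ On the left, $P_1$ (solid) lies in front of $P_2$ (dashed).
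\end{center}

\begin{lem}
Let a sliced diagram $D$ have $m$ upper and $m'$ lower endpoints, and let $r,s\ge0$. Then $\ph(D)\colon(m,r,s)\to(m',r,s)$. The tangle of this word is isotopic to $D$ together with $r$ vertical strands in $P_1$ and $s$ in $P_2$.
\end{lem}
\begin{proof}
It is enough to treat one event $g_k=u^{k-1}g_1u^{1-k}$. Project the book to the plane of $P_0$. The powers of $u$ carry the first $k-1$ strands across the axis and back, creating no crossings. Between them $g_1$ produces the picture in Fig.~1, which is the event $g$. For $\bar\sm$ the pages $P_1,P_2$ change roles in the last picture. Now slide everything except the $r+s$ outer strands of $P_1,P_2$ back to the side of $P_0$.
\end{proof}

\subsection{Proof of Theorem 1}
Apply Lemma~1 to a sliced diagram of the knot, with $m=m'=r=s=0$. \qed

\subsection{The relations as isotopies}
Using only (3) and (4), we have
\begin{gather*}
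\eta_1\tau_2\xi_3=a_2(d_2x_2d_2)c_2b_2^2,\qquad \eta_3\tau_2\xi_1=d_2^2a_2(b_2x_2b_2)c_2,\\
\tau_1=(d_2x_2d_2)b_2^2=d_2^2(b_2x_2b_2),\qquad \sm_1=d_2(d_0d_2d_1)b_2.
\end{gather*}
So, in the presence of (3) and (4), relations (5) and (6) for $i=2$ are equivalent to
\begin{gather}
\eta_1\tau_2\xi_3=\tau_1=\eta_3\tau_2\xi_1,\tag{12}\\
\sm_1\tau_1=\tau_1\sm_1.\tag{13}
\end{gather}

\begin{lem}
If $w=w'$ in $SK$, then $\Ga_n(w)\cong\Ga_n(w')$ whenever all $n_j$ are large enough.
\end{lem}
\begin{proof}
The conclusion defines a congruence on words. It is invariant under $i\mapsto i+1$, which is a rotation of the book. We check that it contains the relations.

Each right side in (1) contains an arc joining two consecutive points of the axis. This arc cuts an empty disc off its page, and shrinking the disc gives the left side. The same shrinking turns $b_id_i$ and $d_ib_i$ into a strand that only touches the axis, and it turns $d_0d_1$ into $b_2$. This gives (4) and (3).

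On the right side of (2), two arcs in $P_i$ join the singular point to the neighboring points of the axis. Turn them about the axis into $P_{i-1}$, together with their half of the template, through the empty wedge between these pages. After the two touching points are pulled off the axis, we obtain $x_i$.

By Lemma~1, relations (12) turn a singular point through a right angle in the plane, and (13) is $R5$. This gives (5) and (6).

Finally, $b_{i-1}d_id_{i-1}=\sm^{(i+1)}d_i$ by (4). So for (7)--(10) it suffices to commute $g^{(i)}$ with the letters of index $i$ and with $\sm^{(i+1)}$. By Lemma~1 and a rotation, the tangle of $g^{(i)}$ can be made vertical outside a thin wedge around $P_i$. The other tangles in question can be made vertical inside this wedge. The two factors therefore slide past each other.
\end{proof}

Isotopic tangles remain isotopic when the components through prescribed endpoints are deleted from both. In particular, suppose that two words are equal in $SK$ and describe tangles $D,D'$ with all endpoints in $P_0$. Applying Lemma~2 and deleting the extra strands in $P_1$ and $P_2$, we get
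\begin{equation}
D\otimes I_k\cong D'\otimes I_l\quad\text{for some }k,l\ge0.\tag{$*$}
\end{equation}

\section{Singular tangles}

\subsection{Invariance of the word of a diagram}
Let $T\subset SK$ be the subsemigroup generated by all $g_k$. Clearly $\te(T)\subset T$. The next lemma is proved in Section~4.

\begin{lem}
{\rm(a)} Every $y\in T$ commutes with $a_0,b_0,c_0,d_0,x_0$, and $vyv^{-1}=\te(y)$.

{\rm(b)} For $y\in T$, a symbol $g$ of type $(p,q)$ and $\e=\pm1$, we have in $SK$
\begin{gather}
g_1\,\te^q(y)=\te^p(y)\,g_1,\tag{14}\\
\eta_1\xi_2=1=\eta_2\xi_1,\tag{15}\\
(\sm_1^\e\cdots\sm_p^\e)\,g_1=g_2\,(\sm_1^\e\cdots\sm_q^\e),\tag{16}\\
\tau_1\xi_2=\tau_2\xi_1,\qquad \eta_2\tau_1=\eta_1\tau_2,\tag{17}\\
\sm_1^\e\xi_1=\xi_1.\tag{18}
\end{gather}
\end{lem}

Empty products are equal to $1$. Applying a power of $\te$, we may raise all subscripts in any of (12)--(18) by the same amount.

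\begin{lem}
The element $\ph(D)\in SK$ depends only on the isotopy class of the singular tangle $D$.
\end{lem}
\begin{proof}
The word $\ph(D)$ is constant while $D$ moves through sliced diagrams. The change $G1$ is (14), where $g$ is the event nearer to the axis. The change $G2$ is (15). The change $G3$ is (17) at a singular point. At a crossing it reads
$$\sm_2^\e\xi_1=\sm_1^{-\e}\xi_2\qquad\text{or}\qquad \eta_1\sm_2^{-\e}=\eta_2\sm_1^\e,$$
which is (16) for $g=\xi$ or $g=\eta$. So $\ph$ is invariant under plane isotopy.

We may therefore shrink and turn the disc of a Reidemeister move as we like, and keep all other events away from its heights. Then $R1$ becomes (18), $R2$ becomes $\sm_1^\e\sm_1^{-\e}=1$, and $R5$ becomes $\sm_1^\e\tau_1=\tau_1\sm_1^\e$, which holds by (13). For $R3$ and $R4$, let the moving strand run from the first upper end to the third lower end. These moves become (16) for $g=\sm,\bar\sm,\tau$.
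\end{proof}

Thus $\ph$ is defined on isotopy classes of singular tangles with all endpoints in $P_0$.

\subsection{Recovering a word from its tangle}
\begin{lem}
If $w\colon(m,0,0)\to(m',0,0)$, then $w=\ph(\Ga_{(m,0,0)}(w))$ in $SK$. In particular, $w\in T$.
\end{lem}
\begin{proof}
We first show that $w\in T$. Let $\Pi$ be a product of $r$ factors $u$ and $s$ factors $v$ in some order. By Lemma~3(a), $\Pi y=\te^{r+s}(y)\Pi$ for $y\in T$. Since $vu=\sm_1uv$, exchanging adjacent factors $u,v$ multiplies $\Pi$ on the left by some $\sm_k^{\pm1}$, an invertible element of $T$. So the set $S(r,s)=T\Pi$ does not depend on the order of the factors, and
$$S(r,s)u=S(r+1,s),\quad S(r,s)v=S(r,s+1),\quad S(r,s)T\subset S(r,s).$$
By (1), (2), (4) and (11), the letters other than $u^{\pm1},v^{\pm1}$ are $d_0=u^{-1}v$, $b_0=v^{-1}u$ and
$$\begin{array}{lll}
a_2=\eta_1u, & a_1=\eta_1v, & a_0=\eta_1vu,\\
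c_2=u^{-1}\xi_1, & c_1=v^{-1}\xi_1, & c_0=u^{-1}v^{-1}\xi_1,\\
x_2=u^{-1}\tau_1u,\quad & x_1=v^{-1}\tau_1v,\quad & x_0=v^{-1}u^{-1}\tau_1uv.
\end{array}$$
In every case the initial factors $u^{-1},v^{-1}$ record the strands that the letter closes in $P_1,P_2$, and the final factors $u,v$ record those that it opens there. No strand is closed in an empty page. By induction, each initial segment of $w$ lies in $S(r,s)$, where $r,s$ are the current numbers of strands in $P_1,P_2$. Hence $w\in S(0,0)=T$.

Any product of the $g_k$ is the word of a sliced diagram with sufficiently many strands. So $w=\ph(D)$ in $SK$ for some $D$. Lemma~1 and $(*)$ give $\Ga_{(m,0,0)}(w)\otimes I_k\cong D\otimes I_l$. By Lemma~4, $\ph(\Ga_{(m,0,0)}(w))=\ph(D)=w$.
\end{proof}

\subsection{Classification of three-page tangles and proof of Theorem 2}
\begin{theo}
Two words $w,w'$ are equal in $SK$ if and only if $\Ga_n(w)$ and $\Ga_n(w')$ are defined and isotopic for some $n$.
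\end{theo}
\begin{proof}
One direction is Lemma~2. Conversely, let $w,w'\colon n\to n'$ have isotopic tangles. Put $A=u^{n_1}v^{n_2}$ and $B=v^{-n'_2}u^{-n'_1}$. Read from $(n_0+n_1+n_2,0,0)$, the words $AwB$ and $Aw'B$ give isotopic tangles with all endpoints in $P_0$. They are equal in $SK$ by Lemmas~4 and~5, and $A,B$ are invertible.
\end{proof}

In \cite{KV} this theorem is stated with infinitely many strands in each page. That form follows as well: the isotopies of Lemma~2 leave distant strands alone, and an isotopy of infinite tangles gives one of finite tangles when the distant strands are deleted.

\begin{proof}[Proof of Theorem 2]
If $K(w)\cong K(w')$, apply Theorem~4 with $n=0$. If $w=w'$ in $SK$, apply Lemma~2 and delete all components that have endpoints.
\end{proof}

\subsection{Proof of Theorem 3}
A balanced word lies in $T$ by Lemma~5, so it commutes with the letters of index $0$ by Lemma~3(a). The automorphism $i\mapsto i+1$ permutes the balanced words. Hence they commute with all letters.

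Conversely, let a word $z$ of length $N$ be central. Suppose that it changes the number of strands in $P_0$ by $\delta$. For $k>N$, the strands of $P_0$ that start at positions $k,k+1$ are not touched by $z$ and arrive at positions $k+\delta,k+1+\delta$. The tangle of $\sm_kz$ reverses their order, while the tangle of $z\sm_k$ does so only if $\delta=0$. So $\delta=0$ by Lemma~2. By symmetry the same holds in the other pages.

Put $m=3N$. The word $u^Nv^Nzv^{-N}u^{-N}$ equals $z$ in $SK$ and leads from $(m,0,0)$ to $(m,0,0)$. By Lemma~5, $z=\ph(D)$ for a tangle $D$ with $m$ upper and $m$ lower endpoints. Also $z=\te^m(z)=\ph(I_m\otimes D)$, so $(*)$ gives
$$D\otimes I_{m+l}\cong I_m\otimes D\otimes I_l$$
for some $l$. On the right, the first $m$ upper endpoints are joined to the first $m$ lower ones by arcs without singular points. The same is then true on the left, where these are all the endpoints of $D$. Deleting these arcs from $D$ leaves a singular knot $K$. Deleting them from both sides and renumbering the endpoints gives $K\otimes I_{m+l}\cong D\otimes I_l$. By Lemma~4, $z=\ph(D)=\ph(K)$, and the last word is balanced by Lemma~1. \qed

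\subsection{Graphs with non-rigid vertices}
Forgetting the templates gives the \emph{knuckle} 4-valent graphs of \cite{KV}. Their semigroup $FG$ is obtained from $SK$ by replacing (6) with $x_id_{i+1}d_id_{i-1}=x_i$.

\begin{theo}
Theorems~1--3 hold for knuckle 4-valent graphs and the semigroup $FG$.
\end{theo}
\begin{proof}
For these graphs the Reidemeister theorem holds with $R5$ replaced by the move that removes a crossing of two adjacent arcs at a vertex \cite{Ka}. This move reads $\tau_1\sm_1^\e=\tau_1$. By the formulas of Subsection~2.4 it is equivalent to the new relation for $i=2$. Relation (6) enters our proofs only as the move $R5$ in Lemmas~2 and~4, so nothing else changes.
\end{proof}

\section{Proof of Lemma 3}
All equalities in this section hold in $SK$. Cancellations by (4) are made without mention.

\subsection{Corollaries of relations (1)--(4)}
\begin{claim}
For every $i$ and every symbol $g$ of type $(p,q)$,
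\begin{gather}
a_id_i=a_{i+1}b_{i+1},\qquad b_ic_i=d_{i+1}c_{i+1},\qquad b_ix_id_i=d_{i+1}x_{i+1}b_{i+1},\tag{19}\\
a_ib_ic_i=b_i,\qquad a_id_ic_i=d_i,\tag{20}\\
g_1=u^pg^{(1)}u^{-q}=v^pg^{(2)}v^{-q}.\tag{21}
\end{gather}
\end{claim}
\begin{proof}
For (19), substitute $a_i=a_{i+1}d_{i-1}$, $c_i=b_{i-1}c_{i+1}$ and $x_{i+1}=d_{i-1}x_ib_{i-1}$, and use (11). Next,
\begin{gather*}
a_ib_ic_i\by{(19)}a_id_{i+1}c_{i+1}\by{(1)}a_{i-1}c_{i+1}\by{(1)}b_i,\\
a_id_ic_i\by{(19)}a_{i+1}b_{i+1}c_i\by{(1)}a_{i+1}c_{i-1}\by{(1)}d_i.
\end{gather*}
Formula (21) consists of the cases $i=0$ and $i=2$ of the identity $b_{i-1}^pg^{(i)}d_{i-1}^q=g^{(i+1)}$. For $\eta,\xi,\tau$ this identity is (19). For $\sm$, and hence for its inverse, it follows from
$$b_{i-1}^2t_id_{i-1}^2=b_{i-1}(b_{i-1}b_{i+1})d_{i-1}(d_{i+1}d_{i-1})\by{(11)}b_{i-1}d_id_{i-1}b_i=t_{i+1}.$$
\end{proof}

\subsection{An invariant subsemigroup}
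Let $M_i$ be the subsemigroup generated by $b_i,d_i$ and the five elements $g^{(i+1)}$, that is, by
$$b_i,\quad d_i,\quad d_ic_i,\quad a_ib_i,\quad d_ix_ib_i,\quad (b_{i-1}d_id_{i-1}b_i)^{\pm1}.$$
It contains all letters of index $i$.

\begin{claim}
Each $g^{(i)}$ commutes with every element of $M_i$.
\end{claim}
\begin{proof}
It suffices to commute $g^{(i)}$ with $a_i,b_i,c_i,x_i$ and $b_{i-1}d_id_{i-1}$. Relations (7)--(10) give all of this except that $\xi^{(i)}$ commutes with $a_i$ and $b_i$. By (19), $\xi^{(i)}=b_{i+1}c_{i+1}$, which commutes with $a_ib_i$ by (8). So it commutes with $b_i\by{(20)}(a_ib_i)c_i$, and then with $a_i=(a_ib_i)b_i^{-1}$.
\end{proof}

\begin{claim}
$u^{-1}M_0u\subset M_0$.
\end{claim}
\begin{proof}
We have $u=vb_0$ by (11), and $v=b_1$ commutes with $g^{(1)}$ by Claim~2. Hence
$$u^{-1}g^{(1)}u=d_0g^{(1)}b_0\in M_0,\qquad u^{-1}d_0^{\pm1}u=(b_2d_0d_2)^{\pm1}=(\sm^{(1)}d_0)^{\pm1}\in M_0.$$
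\end{proof}

\begin{proof}[Proof of Lemma 3(a)]
If $y$ commutes with $M_0$, then it commutes with $u^{-1}M_0u$ by Claim~3. This means that $\te(y)$ commutes with $M_0$. Starting from Claim~2, we find that all $g_k$, and so all $y\in T$, commute with $M_0$. In particular $y$ commutes with $d_0=u^{-1}v$, that is, $vyv^{-1}=uyu^{-1}$.
\end{proof}

\subsection{Deduction of relations (14)--(18)}
\begin{proof}[Proof of Lemma 3(b)]
(14) We have just seen that $y$ commutes with $g^{(1)}\in M_0$. So
$$g_1\te^q(y)\by{(21)}u^pg^{(1)}yu^{-q}=u^pyg^{(1)}u^{-q}\by{(21)}\te^p(y)g_1.$$

(15) By (20), $\eta_1\xi_2=(a_2d_2c_2)b_2=1$ and $\eta_2\xi_1=d_2(a_2b_2c_2)=1$.

\smallskip
(16) Since $\sm_k=u^{k-1}(vuv^{-1})u^{-k}$, the product $\sm_1\cdots\sm_r$ telescopes to $vu^rv^{-1}u^{-r}$. As $v$ commutes with $g^{(1)}$,
$$(vu^pv^{-1}u^{-p})g_1\by{(21)}vu^pg^{(1)}v^{-1}u^{-q}\by{(21)}(vg_1v^{-1})(vu^qv^{-1}u^{-q}).$$
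Here $vg_1v^{-1}=g_2$ by part (a), which proves the case $\e=1$. Part (a) also gives $\sm_k^{-1}=v^{k-1}(uvu^{-1})v^{-k}$, and $u=d_2$ commutes with $g^{(2)}$ by Claim~2. So the case $\e=-1$ is the same computation with $u,v$ exchanged and $g^{(2)}$ in place of $g^{(1)}$.

\smallskip
(17) We have
\begin{gather*}
\tau_1\xi_2\by{(12)}\eta_3\tau_2\xi_1\xi_2\by{(14)}\eta_3\tau_2\xi_4\xi_1\by{(14)}\eta_3\xi_4\tau_2\xi_1\by{(15)}\tau_2\xi_1,\\
\eta_2\tau_1\by{(12)}\eta_2\eta_1\tau_2\xi_3\by{(14)}\eta_1\eta_4\tau_2\xi_3\by{(14)}\eta_1\tau_2\eta_4\xi_3\by{(15)}\eta_1\tau_2.
\end{gather*}

(18) We have $\sm_1\xi_1=b_1d_2d_1c_2\by{(1)}b_1d_2c_0\by{(1)}b_1c_1\by{(19)}\xi_1$. Multiplying by $\sm_1^{-1}$ gives the other sign.
\end{proof}

\end{document}
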